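\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\dL}{\,\mathrm{d}L}
\newcommand{\bra}[1]{\langle #1\rangle}

\begin{document}

\title[Minimizers in the LLL]{A Short Determination of the Gaussian and One-Vortex Minimizers in the Lowest Landau Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Schwinte's theorem that the Gaussian is the unique minimizer of the Lowest Landau Level energy $\Gc_\mu$ exactly when $\mu>\frac12$. It reduces a many-body argument of Lewin and Seiringer to the Taylor expansion of an even function of one variable. The resulting identity also yields all minimizers at $\mu=\frac12$. With one more inequality, and no compactness argument, it shows that the centred vortex is the unique minimizer in the explicit range $\frac15<\mu<\frac12$.
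\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Physical modelling and motivations}
When a weakly interacting Bose-Einstein condensate rotates at nearly the frequency of its harmonic trap, its wave function is modelled by an element of the Lowest Landau Level, or Bargmann-Fock space,
\[
\E=\big\{u(z)=f(z)e^{-\frac{|z|^2}{2}},\ f\text{ entire}\big\}\cap L^2(\C).
\]
The zeros of $u$ are the vortices of the condensate. With $L$ the Lebesgue measure, the mass, interaction energy, angular momentum and magnetic momentum are
\begin{align*}
M(u)&=\int_\C|u|^2\dL, & \Hc(u)&=\frac14\int_\C|u|^4\dL,\\
P(u)&=\int_\C(|z|^2-1)|u|^2\dL, & Q(u)&=\int_\C z|u|^2\dL,
\end{align*}
the last being defined when $P(u)<\infty$. Ground states are the solutions of
\begin{equation}\label{pb}\tag{$\star$}
\min_{\substack{u\in\E\\ M(u)=1}}\Gc_\mu(u),\qquad \Gc_\mu=8\pi\Hc+\mu P,
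\end{equation}
where $\mu>0$ decreases as the rotation speeds up. The problem is invariant under phase rotations $u\mapsto e^{i\gamma}u$ and space rotations $L_\theta u(z)=u(e^{i\theta}z)$.

\subsection{Mathematical motivation}
The first two candidates for \eqref{pb} are the Gaussian and the centred vortex,
\[
\phi_0(z)=\frac1{\sqrt\pi}e^{-\frac{|z|^2}2},\qquad \phi_1(z)=\frac z{\sqrt\pi}e^{-\frac{|z|^2}2},
\]
whose energies are
\begin{equation}\label{values}
\Gc_\mu(\phi_0)=1,\qquad \Gc_\mu(\phi_1)=\tfrac12+\mu.
\end{equation}
G\'erard, Germain and Thomann~\cite{GGT} showed that $\phi_0$ is the only minimizer when $\mu\ge\sqrt3-1$. Schwinte~\cite{Sch} reached the sharp threshold $\frac12$, listed the minimizers at the threshold, and treated an unspecified interval below it. That work analyses an infinite family of matrices by centrosymmetric reduction, eigenvalue interlacing and Sturm sequences. It then solves a nonlinear recursion coming from their kernels, and ends with a concentration-compactness argument. Our purpose is to obtain these results from one short computation.

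\subsection{Main results}
We begin with the main theorem of~\cite{Sch}.

\begin{theorem}\label{th_gauss}
Up to phase rotations, $\phi_0$ is the unique global minimizer of \eqref{pb} if and only if $\mu>\frac12$.
\end{theorem}

The threshold is also sharp for local minimality, see Remark~\ref{rk_local}. As in~\cite{Sch}, Theorem~\ref{th_gauss} is deduced from the sign of a functional introduced by De Clerck and Evnin~\cite{DE}.

\begin{theorem}\label{th_B}
For every $u\in\E$ with $P(u)<\infty$,
\[
B(u):=4\pi\Hc(u)+\frac14\big(M(u)P(u)-|Q(u)|^2\big)-\frac12M(u)^2\ge0.
\]
\end{theorem}

Here is the idea. An \emph{even} function $v\in\E$ has no component along $\phi_1$, and therefore satisfies $\pi|v(0)|^2+\frac12P(v)\ge M(v)$. We apply this to $w\mapsto u(\frac{z+w}{\sqrt2})u(\frac{z-w}{\sqrt2})$ and integrate in $z$.

\begin{remark}
The shortest earlier route to Theorem~\ref{th_B} that we know is the $N$-body argument of Lewin and Seiringer~\cite[Section~2.2]{LS}; see also~\cite{HV,PB}. They diagonalize the contact interaction together with the relative angular momentum of a pair, note that the latter has no eigenvalue between $0$ and $2$ on symmetric functions, and sum the resulting operator inequality over pairs. Theorem~\ref{th_B} follows by evaluating the sum, including its centre-of-mass term, on product states.

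We take the use of parity from~\cite{LS}, and claim no new mechanism for Theorem~\ref{th_B}. The simplification at this step is that the many-body space, the operators and their spectra disappear, leaving a Taylor series and the formula for a variance. The larger gain is in the next two theorems, which \cite{LS} does not address.

The minimality of $\phi_0$ for $\mu\ge\frac12$ is also stated in~\cite[Section~II]{LSY}, where the homogeneous components of $f(z_1)f(z_2)$ are estimated separately. As written in the arXiv version, the estimate in degree two fails for $f=1+\sqrt2z-z^2$, whose component is $-(z_1-z_2)^2$.
\end{remark}

Our proof gives $B$ as an explicit sum of non-negative terms. Liouville's theorem then settles the case of equality, and we recover \cite[Theorem~1.5]{Sch}.

\begin{theorem}\label{th_half}
For $\mu=\frac12$, a function is a global minimizer of \eqref{pb} if and only if, up to phase and space rotations, it is $\phi_0$ or one of
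\[
\psi_b(z)=\frac{e^{-\frac12\left(\frac b{1+b^2}\right)^2}}{\sqrt{\pi(1+b^2)}}\Big(z-\frac{b(2+b^2)}{1+b^2}\Big)e^{\frac{b}{1+b^2}z-\frac{|z|^2}2},\qquad b\ge0.
\]
Here $\psi_0=\phi_1$.
\end{theorem}

Below the threshold we prove more than \cite[Theorem~1.6]{Sch}, which only locates the number $\mu_0$ below in $[\frac5{32},\frac12)$.

\begin{theorem}\label{th_vortex}
There is $\mu_0\in(\frac5{32},\frac15]$ such that $\phi_1$ is a global minimizer of \eqref{pb} if and only if $\mu_0\le\mu\le\frac12$. It is the only one, up to phase rotations, when $\mu_0<\mu<\frac12$, and in particular when $\frac15<\mu<\frac12$.
\end{theorem}

We have not found an explicit range of this kind proved in the literature. The one additional ingredient is a positivity property known in quantum optics, which we prove directly (see Remark~\ref{rk_optics}).

\begin{remark}
The summary \cite[Theorem~1.7]{Sch} also contains statements on existence and on zeros, which come from \cite[Theorem~6.1, Propositions~7.4 and~7.5]{GGT}. By those results, \eqref{pb} has a solution for every $\mu>0$, and for $\mu<\frac12$ a local minimizer with finitely many zeros is a multiple of $\phi_1$. Hence global minimizers have infinitely many zeros when $\mu<\mu_0$. We do not reprove these facts, and none of our proofs uses them.
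\end{remark}

\subsection{Plan of the paper}
Section~\ref{s_not} collects a few standard formulas. Theorems~\ref{th_gauss} and~\ref{th_B} are proved in Section~\ref{s_gauss}, Theorem~\ref{th_half} in Section~\ref{s_half}, and Theorem~\ref{th_vortex} in Section~\ref{s_vortex}.

\section{General Results and Notations}\label{s_not}

We write $\bra{u,v}=\int_\C u\overline v\dL$ and $\phi_n(z)=(\pi n!)^{-1/2}z^ne^{-|z|^2/2}$. Taylor expansion writes any $v\in\E$ as $\sum_{n\ge0}a_n\phi_n$, and integration in polar coordinates gives
\begin{equation}\label{MP}
M(v)=\sum_{n\ge0}|a_n|^2,\qquad P(v)=\sum_{n\ge0}n|a_n|^2\in[0,\infty].
\end{equation}
Since $\sum_n|\phi_n|^2=1/\pi$, every $v\in\E$ is bounded. Functions with $P=\infty$ have infinite energy and play no role in \eqref{pb}. Section~\ref{s_gauss} needs nothing else.

In Sections~\ref{s_half} and~\ref{s_vortex} we use the magnetic translations. For $\alpha\in\C$ and $v=fe^{-|z|^2/2}$,
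\begin{equation}\label{R}
R_\alpha v(z)=v(z+\alpha)e^{\frac12(\overline z\alpha-z\overline\alpha)}
=f(z+\alpha)e^{-\overline\alpha z-\frac{|\alpha|^2}2}e^{-\frac{|z|^2}2}.
\end{equation}
The map $R_\alpha$ is unitary on $\E$ with inverse $R_{-\alpha}$. Directly from the definitions,
\begin{equation}\label{sym}
L_\theta R_\alpha=R_{e^{-i\theta}\alpha}L_\theta,\qquad
Q(L_\theta v)=e^{-i\theta}Q(v),\qquad
Q(R_\alpha v)=Q(v)-\alpha M(v).
\end{equation}

\section{Proof of Theorem \ref{th_gauss}}\label{s_gauss}

\subsection{Preliminaries: an even function}
Let $u=fe^{-|z|^2/2}\in\E$ satisfy $M(u)=1$ and $P(u)<\infty$. The change of variables
\begin{equation}\label{xy}
x=\frac{z+w}{\sqrt2},\qquad y=\frac{z-w}{\sqrt2}
\end{equation}
is an isometry of $\C^2$. For fixed $z$, the function
\begin{equation}\label{U}
U_z(w):=u(x)u(y)=f\Big(\frac{z+w}{\sqrt2}\Big)f\Big(\frac{z-w}{\sqrt2}\Big)e^{-\frac{|z|^2}2}e^{-\frac{|w|^2}2}
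\end{equation}
is even in $w$, and it lies in $\E$ because $u\in L^2\cap L^\infty$. We may thus write
\[
U_z=\sum_{k\ge0}c_k(z)\phi_{2k},\qquad\text{and set}\qquad p_k=\int_\C|c_k|^2\dL\ge0.
\]

\begin{lemma}\label{l_p}
We have
\[
p_0=8\pi\Hc(u),\qquad \sum_{k\ge0}p_k=1,\qquad \sum_{k\ge0}2k\,p_k=P(u)-|Q(u)|^2.
\]
\end{lemma}

\begin{proof}
Taking $w=0$ gives $c_0(z)=\sqrt\pi\,u(z/\sqrt2)^2$, so that $p_0=2\pi\int_\C|u|^4\dL$. Next, apply \eqref{MP} to $U_z$, integrate in $z$, and return to the variables $x,y$:
\begin{align*}
\sum_kp_k&=\iint|u(x)|^2|u(y)|^2\dL(x)\dL(y)=1,\\
\sum_k2k\,p_k&=\iint\Big(\frac{|x-y|^2}2-1\Big)|u(x)|^2|u(y)|^2\dL(x)\dL(y)=P(u)-|Q(u)|^2.
\end{align*}
The last equality follows from $|x-y|^2=|x|^2+|y|^2-2\operatorname{Re}(x\overline y)$.
\end{proof}

\subsection{Conclusion}
By Lemma~\ref{l_p},
\[
2B(u)=p_0+\sum_{k\ge0}(k-1)p_k=\sum_{k\ge2}(k-1)p_k\ge0,
\]
which proves Theorem~\ref{th_B}, as $B$ is homogeneous. Equivalently,
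\begin{equation}\label{identity}
\boxed{\ \Gc_\mu(u)=1+\Big(\mu-\frac12\Big)P(u)+\frac12|Q(u)|^2+\sum_{k\ge2}(k-1)p_k.\ }
\end{equation}
If $\mu>\frac12$, then $\Gc_\mu(u)>1=\Gc_\mu(\phi_0)$ unless $P(u)=0$, which by \eqref{MP} means $u=e^{i\gamma}\phi_0$. If $\mu\le\frac12$, then $\Gc_\mu(\phi_1)\le\Gc_\mu(\phi_0)$ by \eqref{values}. Theorem~\ref{th_gauss} is proved.\qed

\section{Proof of Theorem \ref{th_half}}\label{s_half}

By \eqref{identity}, $u$ minimizes $\Gc_{1/2}$ if and only if $Q(u)=0$ and $p_k=0$ for all $k\ge2$. We first examine the second condition.

\begin{lemma}\label{l_eq}
One has $p_k=0$ for all $k\ge2$ if and only if $f(z)=q(z)e^{cz}$, where $c\in\C$ and $q$ is a polynomial of degree at most one.
\end{lemma}

\begin{proof}
By \eqref{U}, the coefficients $c_k$ are continuous. The condition therefore says that, for every $z$, the function $w\mapsto f(z+w)f(z-w)$ is a polynomial of degree at most two. This clearly holds if $f=qe^{cz}$.

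Conversely, assume that it holds. If $f$ has no zero, neither has the polynomial, which is then constant; we set $g=f$. If $f(z_0)=0$, we set $g(z)=f(z)/(z-z_0)$. Then
\[
g(z+w)g(z-w)=\frac{f(z+w)f(z-w)}{(z-z_0)^2-w^2}
\]
is entire and bounded in $w$, hence constant in $w$. In both cases the coefficient of $w^2$ in $g(z+w)g(z-w)$ vanishes, that is, $gg''-(g')^2=0$. So $g'/g$ is constant on a disc where $g\ne0$, and $g=Ce^{cz}$ on $\C$ by analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_half}]
By \eqref{R}, the functions in Lemma~\ref{l_eq} are exactly the $R_\alpha v$ with $\alpha\in\C$ and $v=a_0\phi_0+a_1\phi_1$ of mass one. By \eqref{sym}, the condition $Q(R_\alpha v)=0$ reads $\alpha=Q(v)=a_0\overline{a_1}$. The minimizers are thus the functions $R_{Q(v)}v$.

Again by \eqref{sym}, the map $v\mapsto R_{Q(v)}v$ commutes with phase and space rotations. Up to these, either $v=\phi_0$, which gives $\phi_0$, or
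\[
v=\frac{\phi_1-b\phi_0}{\sqrt{1+b^2}},\qquad Q(v)=-\frac b{1+b^2},\qquad b\ge0,
\]
in which case \eqref{R} gives $R_{Q(v)}v=\psi_b$.
\end{proof}

With $v$ as in the last display, we also find
\begin{equation}\label{Ppsi}
P(\psi_b)=\int_\C\big(|z-Q(v)|^2-1\big)|v|^2\dL=P(v)-|Q(v)|^2=\frac1{(1+b^2)^2}.
\end{equation}

\begin{remark}\label{rk_local}
It follows that $\Gc_\mu(\psi_b)=1+(\mu-\frac12)(1+b^2)^{-2}$. By dominated convergence, $-\psi_b\to\phi_0$ in the norm $(M+P)^{1/2}$ as $b\to\infty$. Hence $\phi_0$ is not a local minimizer for $\mu<\frac12$, and is not a strict one, even up to rotations, for $\mu=\frac12$.
\end{remark}

\section{Proof of Theorem \ref{th_vortex}}\label{s_vortex}

We keep the notation of Section~\ref{s_gauss}. To go below $\mu=\frac12$ we need an upper bound on $p_1$.

\begin{lemma}\label{l_pos}
We have $\displaystyle p_1\le p_0+\frac13p_2+p_3+3\sum_{k\ge4}p_k$.
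\end{lemma}

\begin{proof}
In the variables \eqref{xy}, formula \eqref{R} gives $R_\alpha u(x)\,R_{-\alpha}u(y)=(R_{\sqrt2\alpha}U_z)(w)$. Since $R_{-\alpha}$ is the adjoint of $R_\alpha$,
\begin{equation}\label{square}
0\le|\bra{R_\alpha u,u}|^2=\bra{R_\alpha u,u}\bra{R_{-\alpha}u,u}=\int_\C\bra{R_{\sqrt2\alpha}U_z,U_z}\dL(z).
\end{equation}
Take $\alpha=e^{i\theta}$. By \eqref{sym}, the integrand equals $\bra{R_{\sqrt2}L_\theta U_z,L_\theta U_z}$. Since $L_\theta\phi_n=e^{in\theta}\phi_n$, every $v=\sum a_n\phi_n\in\E$ satisfies
\[
\frac1{2\pi}\int_0^{2\pi}\bra{R_{\sqrt2}L_\theta v,L_\theta v}\,\mathrm d\theta=\sum_{n\ge0}|a_n|^2\bra{R_{\sqrt2}\phi_n,\phi_n},
\]
first for finite sums and then by density. The integrand in \eqref{square} is bounded in modulus by the integrable function $z\mapsto M(U_z)$, so we may average \eqref{square} in $\theta$. We obtain
\[
\sum_{k\ge0}\ell_{2k}\,p_k\ge0,\qquad\text{where}\quad \ell_n:=e\,\bra{R_{\sqrt2}\phi_n,\phi_n}.
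\]
By unitarity, $|\ell_n|\le e<3$. By \eqref{R}, $\ell_n$ is the coefficient of $z^n$ in $(z+\sqrt2)^ne^{-\sqrt2z}$, so that
\[
\ell_n=\sum_{j=0}^n\binom nj\frac{(-2)^j}{j!},\qquad
\ell_0=1,\quad \ell_2=-1,\quad \ell_4=\frac13,\quad \ell_6=\frac{37}{45}<1.
\]
The lemma follows.
\end{proof}

\begin{remark}\label{rk_optics}
In quantum optics, $(p_k)$ is the photon statistics in the dark port of a balanced beam splitter fed with two copies of $u$, see~\cite{LHHG}. Inequality \eqref{square} corresponds to the known positivity of the Wigner function at the output of such a beam splitter, see~\cite{VC}. We chose $|\alpha|=1$ because $\bra{R_\alpha\phi_1,\phi_1}=(1-|\alpha|^2)e^{-|\alpha|^2/2}$ vanishes there, so that nothing is lost when $u=\phi_1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th_vortex}]
\underline{Step 1: $\phi_1$ is a minimizer for $\mu=\frac15$.} By Lemma~\ref{l_p},
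\[
10\,\Gc_{1/5}(u)-7=2|Q(u)|^2+3p_0-3p_1+p_2+5p_3+\sum_{k\ge4}(4k-7)p_k.
\]
As $4k-7\ge9$ for $k\ge4$, the right-hand side is non-negative by Lemma~\ref{l_pos}. Thus $\Gc_{1/5}(u)\ge\frac7{10}=\Gc_{1/5}(\phi_1)$.

\smallskip
\underline{Step 2: $\phi_1$ is not a minimizer for $\mu=\frac5{32}$.} Following \cite[Section~III\,D]{KMP}, we test a combination of $\phi_0$, $\phi_2$ and $\phi_4$. Let $v=(8+9z^2-z^4)\phi_0$. Then $M(v)=250$ and $P(v)=420$. Writing
\[
(8+9z^2-z^4)^2=64+144z^2+65z^4-18z^6+z^8=\sum_jd_jz^j,
\]
we get $8\pi\Hc(v)=\sum_j2^{-j}j!\,d_j^2=24604$. Therefore
\[
\Gc_{5/32}\Big(\frac v{\sqrt{250}}\Big)=\frac{24604}{250^2}+\frac5{32}\cdot\frac{420}{250}=0.656164<0.65625=\Gc_{5/32}(\phi_1),
\]
both decimals being exact.

\smallskip
\underline{Step 3: Conclusion.} For each $u$ of mass one with $P(u)<\infty$, the function
\[
D_u(\mu)=\Gc_\mu(u)-\Gc_\mu(\phi_1),\qquad\mu\in\R,
\]
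is affine with slope $P(u)-1$. The set where all the $D_u$ are non-negative is therefore a closed interval. It contains $\frac15$ by Step~1 and $\frac12$ by Theorem~\ref{th_half}. It contains neither $\frac5{32}$, by Step~2, nor any $\mu>\frac12$, by \eqref{values}. So it equals $[\mu_0,\frac12]$ with $\frac5{32}<\mu_0\le\frac15$.

Finally, let $u$ be a minimizer for some $\mu\in(\mu_0,\frac12)$. Then $D_u$ is non-negative on $[\mu_0,\frac12]$ and vanishes at an interior point, so it vanishes identically. Hence $u$ minimizes $\Gc_{1/2}$ and $P(u)=1$. By Theorem~\ref{th_half} and \eqref{Ppsi}, $u$ is $\psi_0=\phi_1$ up to rotations, that is, $u=e^{i\gamma}\phi_1$.
\end{proof}

\end{document}
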